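\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dep}{\mathcal{D}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\SL}{SL}

\title{Amenable Groups and Invariant Bicliques in Quadric Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoda proved that finite groups stabilize bicliques in locally finite quadric complexes. We determine all amenable groups for which this conclusion holds in arbitrary quadric complexes. They are the finitely generated ones whose actions on the square tiling of the plane all have finite orbits. In particular, it holds for every finitely generated amenable group that is torsion, simple or generated by elements of odd order. We deduce that it also holds for $\SL_n(\Z)$ when $n\ge3$.
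\end{abstract}

\maketitle

Quadric complexes were introduced by Hoda \cite{Hoda} as a counterpart, built from squares, of systolic complexes. They include the $\CAT(0)$ square complexes and the quadrizations of simply connected C(4)-T(4) complexes, and their $1$-skeleta are the hereditary modular graphs of Bandelt \cite{Bandelt}. The fixed point theorem of the theory is Hoda's Invariant Biclique Theorem \cite[Theorem~2.9]{Hoda}, which finds an invariant complete bipartite subgraph for any action of a finite group on a locally finite quadric complex with at least one edge.

Later work has reached some infinite groups. Haettel and Osajda \cite{HO} showed that a finitely generated group acting on a graph of finite combinatorial dimension has bounded orbits as soon as each of its elements does, and they list quadric complexes among the applications. Duda \cite{Duda} and Duda and Gui \cite{DG} used quadric complexes to study torsion subgroups of small cancellation groups, and Hoda and Munro \cite{HM} proved a flat torus theorem. In $\CAT(0)$ geometry, Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW}, building on \cite{AB,CL}, showed that a finitely generated amenable group fixes a point in every complete finite-dimensional $\CAT(0)$ space if it does so in every Euclidean space.

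These results do not decide which infinite groups must stabilize a biclique. A quadric complex need not be $\CAT(0)$, and without a finiteness assumption on the complex even an action with bounded orbits may have no invariant biclique (Example~\ref{ex:half}).

We say that a group has the \emph{invariant biclique property} if it stabilizes a biclique whenever it acts on a quadric complex with at least one edge. Nothing further is assumed about the complex or the action. We characterize this property among amenable groups.

\begin{mainthm}[Theorem~\ref{thm:main}]
An amenable group $G$ has the invariant biclique property if and only if it is finitely generated and every homomorphism from $G$ to the automorphism group $\Z^2\rtimes D_4$ of the square tiling of the plane has finite image.
\end{mainthm}

So a single complex tests all actions of a finitely generated amenable group. The theorem applies to finite groups, to the Grigorchuk group and to finitely generated simple amenable groups. It also applies to $\Z^2\rtimes\Z/3$, which acts properly on the Euclidean plane, and from this case we obtain the property for $\SL_n(\Z)$ with $n\ge3$. Amenability cannot be omitted from the theorem (Example~\ref{ex:triangle}). We do not know whether every finitely generated torsion group has the invariant biclique property.

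The central step is a fixed point theorem for amenable groups acting on semilattices of breadth two. It extends, and uses, the theorem of Witte Morris on amenable groups acting on ordered sets \cite{Morris}. To pass from semilattices to complexes we borrow two ideas from $\CAT(0)$ geometry. We put an invariant measure on horofunctions, as Adams and Ballmann do \cite{AB}, and we move toward infinity in order to lower the dimension, as in \cite{HIJKW}.

\subsection{Structure of the Text}

Section~\ref{sec:crowns} studies a configuration of six vertices, called a crown, and restricts where it can occur. Section~\ref{sec:join} is independent of it and proves the fixed point theorem for semilattices. Section~\ref{sec:biclique} combines the two to prove the Main Theorem and its corollaries.

\subsection{Basic Definitions}

A connected graph is \emph{$4$-bridged} if all of its isometrically embedded cycles have length $4$. By \cite[Proposition~1.19]{Hoda}, the \emph{quadric complexes} are exactly the complexes obtained from $4$-bridged graphs by filling each embedded $4$-cycle with one square. Such a graph is simplicial and bipartite, and we call its two parts \emph{colours}. We use the following two facts about its graph metric $d$.
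\begin{enumerate}
\item[(Q1)] Every embedded $6$-cycle has a \emph{diagonal}, that is, an edge between opposite vertices.
\item[(Q2)] If $d(x,y)=2$ and $d(z,x)=d(z,y)=k$, then $x$ and $y$ have a common neighbour at distance $k-1$ from $z$.
\end{enumerate}
The first is part of \cite[Proposition~1.19]{Hoda}. The second holds because balls are isometrically embedded \cite[Lemma~1.21]{Hoda}. A \emph{biclique} is a complete bipartite subgraph whose two sides are nonempty. The sides may be infinite.

\subsection{Conventions Followed in the Text}

Groups are discrete and act by automorphisms. The letter $X$ denotes a quadric complex with at least one edge, and also its vertex set. We write $N(x)$ for the set of neighbours of $x$. If $G$ acts on $X$ then $G^+$ is the subgroup, of index at most $2$, that preserves colours.

\section{Crowns in Quadric Complexes}\label{sec:crowns}

We first recall the Helly property of half-balls. We then use it to bound the size of crowns and to exclude them from slices.

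\begin{defn}
A \emph{crown} consists of vertices $x_1,x_2,x_3$ of one colour and vertices $z_1,z_2,z_3$ such that
\[ d(z_i,x_i)>d(z_i,x_j)\qquad\text{whenever } i\ne j. \]
Its \emph{width} is $\max_{i,j}d(x_i,x_j)$.
\end{defn}

The $x_i$ are necessarily distinct, so the width is a positive even number.

\begin{lem}\label{lem:small}
No crown has width $2$.
\end{lem}
\begin{proof}
In such a crown $d(z_i,x_j)=d(z_i,x_i)-2$ for $j\ne i$. By (Q2), the two vertices $x_j$ with $j\ne i$ have a common neighbour $u_i$ with $d(z_i,u_i)=d(z_i,x_i)-3$. So $u_i$ is not adjacent to $x_i$, and the $6$-cycle $x_1u_3x_2u_1x_3u_2$ contradicts (Q1).
\end{proof}

\subsection{Half-Balls}

For an integer $t\ge0$, the \emph{half-ball} $B(z,t)$ is the set of vertices $x$ for which $t-d(z,x)$ is even and nonnegative. All of its vertices have the same colour. We call $B(z,t)$ and $B(z',t')$ \emph{compatible} if $t+t'-d(z,z')$ is even and nonnegative. The next lemma is known from the theory of absolute retracts \cite{BDS,Bandelt}. We give a proof that applies to infinite graphs.

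\begin{lem}\label{lem:helly}
Finitely many pairwise compatible half-balls $B(z_i,t_i)$ have a common vertex.
\end{lem}
\begin{proof}
We induct on $t_1$. If $t_1=0$ then $z_1$ is a common vertex.

Let $t_1=1$. We may discard the other half-balls that contain $N(z_1)$, and so assume that $d(z_1,z_i)=t_i+1$ for $i>1$. The sets $\sigma_i=N(z_1)\cap B(z_i,t_i)$ are nonempty. Given $i,j>1$, take a geodesic from $z_i$ to $z_j$ minimizing the sum of the distances of its vertices to $z_1$. By (Q2), the distance to $z_1$ has no interior local maximum along it. So its vertex $m$ closest to $z_1$ lies on a geodesic from $z_1$ to $z_i$ and on one from $z_1$ to $z_j$. Since $d(z_i,z_j)\le t_i+t_j$ we have $m\ne z_1$, and the first step from $z_1$ toward $m$ lies in $\sigma_i\cap\sigma_j$. Hence a minimal family of the $\sigma_i$ with empty intersection would have at least three members. For three of them, choose $x_i\notin\sigma_i$ lying in all other members. These $x_i$ and the corresponding $z_i$ form a crown of width $2$, which is impossible.

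Let $t_1\ge2$. By induction, some $y$ lies in $B(z_1,t_1-1)$ and in every $B(z_i,t_i+1)$ with $i>1$. Now apply the previous case to $B(y,1)$ and the $B(z_i,t_i)$ with $i>1$.
\end{proof}

\begin{lem}\label{lem:wide}
In a crown of width $\delta$ there are $i\ne k$ with
\[ d(z_i,z_k)>d(z_i,x_i)+d(z_k,x_k)-\delta-2. \]
\end{lem}
\begin{proof}
Put $t_i=d(z_i,x_i)-2$ and $R=\delta/2-1$. Suppose that $d(z_i,z_k)\le t_i+t_k-2R$ for all $i\ne k$. As $d(z_i,z_k)\ge d(z_k,x_k)-d(z_i,x_k)\ge t_k+2-t_i$, we have $t_i>R$. The six half-balls $B(x_i,R+1)$ and $B(z_i,t_i-R+1)$ are pairwise compatible, so they share a vertex $w$. For each $j$, the four half-balls
\[ B(w,1),\qquad B(x_j,R),\qquad B(z_i,t_i-R)\quad(i\ne j) \]
are then pairwise compatible and share a vertex $x_j'$. For $i\ne j$ we have
\[ d(z_i,x_i')\ge t_i+2-R>d(z_i,x_j'). \]
Since the $x'_j$ are all adjacent to $w$, this contradicts Lemma~\ref{lem:small}.
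\end{proof}

\subsection{Slices}

A \emph{slice} is a set $B(u,a)\cap B(v,b)$ with $a+b=d(u,v)$. Its vertices are at distance exactly $a$ from $u$ and $b$ from $v$. We show that slices resemble trees. Step 2 below is a familiar argument for distance-hereditary graphs \cite{BM}.

\begin{prop}\label{prop:slice}
No slice contains all six vertices of a crown. Moreover, any vertices $x,y,p,q$ of a slice satisfy
\begin{equation}\label{eq:four}
d(p,q)+d(x,y)\le\max\{d(p,x),d(p,y)\}+\max\{d(q,x),d(q,y)\}+2.
\end{equation}
\end{prop}
\begin{proof}
Let $\Sigma=B(u,a)\cap B(v,b)$ be a slice. If $a=0$ it is a single vertex, so assume $a\ge1$. Put $\Sigma'=B(u,a-1)\cap B(v,b+1)$ and $Y=\Sigma\cup\Sigma'$. Finitely many pairwise compatible half-balls with centres in $Y$ have a common vertex in $Y$. Indeed, one of $\Sigma$ and $\Sigma'$ has the same colour as they do, and we may add the two half-balls defining it to the family: each new quantity $t+t'-d(z,z')$ is even and at least $-1$.

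\emph{Step 1: an embedded $6$-cycle in $Y$ has at least two diagonals.} Otherwise we can label it $p_1\cdots p_6$ so that $p_1p_4$ and $p_3p_6$ are not edges, $p_1,p_3\in\Sigma'$ and $p_4,p_6\in\Sigma$. By (Q2), we can replace $p_2$ by a vertex at distance $a-2$ from $u$, and $p_5$ by a vertex at distance $b-1$ from $v$. The new vertices are at distance at least $3$, so the new cycle contradicts (Q1).

\emph{Step 2: a path in $Y$ is a geodesic if its subpaths of length at most $3$ are.} Let $p_0\cdots p_{k+1}$ be a shortest counterexample. Then $k\ge3$ and $d(p_0,p_{k+1})=k-1$. Choose
\begin{align*}
w&\in Y\cap B(p_{k+1},1)\cap B(p_{k-1},1)\cap B(p_0,k-2),\\
w'&\in Y\cap B(w,1)\cap B(p_{k-2},1)\cap B(p_0,k-3).
\end{align*}
Since $d(p_{k+1},p_{k-2})=3$ we have $w\ne p_{k-2}$. Comparing distances to $p_0$, we see that the cycle $p_{k+1}p_kp_{k-1}p_{k-2}w'w$ is embedded. Neither $p_{k+1}p_{k-2}$ nor $p_kw'$ is an edge, contrary to Step 1.

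\emph{Step 3: $Y$ contains no crown.} Consider vertices $v_k\in Y$ and integers $\ell_k\ge0$, indexed by $\Z/6$, such that for all $k$
\begin{equation}\label{eq:hex}
v_{k+1}\in B(v_k,\ell_k)\qquad\text{and}\qquad d(v_k,v_{k+3})>\ell_k-\ell_{k+1}+\ell_{k+2}.
\end{equation}
A crown gives such a hexagon. Its vertices are $z_1,x_2,z_3,x_1,z_2,x_3$, and both sides at $z_i$ have weight $d(z_i,x_i)-2$. Choose a hexagon minimizing $\sum\ell_k$. By the triangle inequality no $\ell_k$ is zero.

If $d(v_{k-1},v_{k+1})<\ell_{k-1}+\ell_k$, replace $v_k$ by a vertex of
\[ Y\cap B(v_k,1)\cap B(v_{k-1},\ell_{k-1}-1)\cap B(v_{k+1},\ell_k-1) \]
and lower $\ell_{k-1}$ and $\ell_k$ by $1$. The two alternating sums that bound $d(v_k,v_{k+3})$ drop by $1$ and the others are unchanged. So \eqref{eq:hex} persists, contradicting minimality.

Therefore, joining consecutive $v_k$ by geodesics in $Y$ gives a closed path with sides of lengths $\ell_k$ in which any two consecutive sides form a geodesic. If $\ell_{k+1}=1$ then \eqref{eq:hex} and parity give $d(v_k,v_{k+3})=\ell_k+1+\ell_{k+2}$, so these three sides also form a geodesic. Thus all subpaths of length at most $3$ are geodesics, contrary to Step 2.

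\emph{Step 4: the inequality.} Put $r=d(x,y)/2$ and $M=Y\cap B(x,r)\cap B(y,r)$. Suppose that $c,c'\in M$ have $d(c,c')\ge4$. Then $r\ge2$, and we can choose $x_1\in Y\cap B(c,2)\cap B(y,r-2)$ and $x_2\in Y\cap B(c,2)\cap B(x,r-2)$. With $x_3=c'$ and $(z_1,z_2,z_3)=(x,y,c)$ we obtain a crown. So $M$ has diameter at most $2$. The half-ball about $p$ of radius $\max\{d(p,x),d(p,y)\}-r$ is compatible with $B(x,r)$ and $B(y,r)$, so it meets $M$. The same holds for $q$, and \eqref{eq:four} follows.
\end{proof}

\section{The Invariant Join Property}\label{sec:join}

A \emph{semilattice} is a poset in which any two elements have a join. It has \emph{breadth at most two} if, among any three elements, one lies below the join of the other two. Every finite join is then the join of two of its terms.

\begin{defn}
A group has the \emph{invariant join property} if, whenever it acts on a semilattice of breadth at most two, each orbit contains two elements, possibly equal, whose join is an upper bound for the orbit.
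\end{defn}

This join is the least upper bound of the orbit, so the group fixes it. We show that a failure of the property produces a family of functions on the group. Amenability gives an invariant measure on such functions, and we prove that its support is a union of two chains.

Throughout the section, $G$ has a finite symmetric generating set $T$ containing $1$, and $|g|$ denotes word length.

\subsection{Depth Functions}

A \emph{depth function} is a function $\tau\colon G\to\Z$ with
\[ \tau(g)=1+\min_{t\in T}\tau(gt)\qquad\text{for all }g\in G. \]
It is unbounded below and satisfies $|\tau(gh)-\tau(g)|\le|h|$. Let $\Dep\subset\Z^G$ be the space of depth functions, with the action $(g\tau)(h)=\tau(g^{-1}h)$. It is the union of the compact open sets $\Dep_n=\{\tau:\tau(1)=n\}$. The sets $E(g,n)=\{\tau:\tau(g)\ge n\}$ are open and closed, and
\begin{equation}\label{eq:depth}
E(1,n+r)=\bigcap_{|g|\le r}E(g,n),\qquad\bigcup_{|g|\le r}E(g,n)\subset E(1,n-r).
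\end{equation}

A set $P\subset\Dep$ is \emph{crown-free} if there are no $\tau_1,\tau_2,\tau_3\in P$ and $g_1,g_2,g_3\in G$ with $\tau_j(g_j)<\tau_i(g_j)$ for all $i\ne j$. Inside such a $P$, among any three sets $E(g,n)$ one contains the intersection of the other two. So inside $P$ any finite intersection of these sets is the intersection of two of them.

\begin{lem}\label{lem:depth}
If $G$ does not have the invariant join property, then some depth function has a crown-free orbit.
\end{lem}
\begin{proof}
Let the orbit of $s$ violate the property and put $s_n=\bigvee_{|g|\le n}gs$. Then $s_n$ is a join of two elements of the orbit, and $s_{n+1}=\bigvee_{t\in T}ts_n$. If $s_{n+1}=s_n$ then $s_n$ would be invariant and would bound the orbit. So the sequence is strictly increasing. Also $s_{n-|g|}\le gs_n$ for $n\ge|g|$, and $gs_n\le s_{n+|g|}$. Hence, for $|g|\le M$, the number
\[ \tau_M(g)=\max\{n:gs_n\le s_M\}-M \]
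is defined and has absolute value at most $|g|$. The defining equation of a depth function holds for $\tau_M$ at every $g$ with $|g|<M$. So a subsequence converges pointwise to a depth function $\tau$.

Suppose that $\tau(h_j^{-1}g_j)<\tau(h_i^{-1}g_j)$ for all $i\ne j$ in $\{1,2,3\}$. The same then holds for some $\tau_M$. Put $n_j=M+\tau_M(h_j^{-1}g_j)+1$. Then $g_js_{n_j}\le h_is_M$ if and only if $i\ne j$. So none of the three elements $g_js_{n_j}$ lies below the join of the other two, a contradiction.
\end{proof}

\subsection{An Invariant Measure}

\begin{lem}\label{lem:measure}
Suppose that $G$ is amenable and does not map onto $\Z$, and that some $\tau\in\Dep$ has a crown-free orbit. Then $\Dep$ carries a $G$-invariant Radon measure $\mu$ with crown-free support and with $\mu(\Dep_n)=1$ for all $n\in\Z$.
\end{lem}
\begin{proof}
Average the point mass at $\tau$ over a left F\o lner sequence. This gives finitely supported probability measures $\mu_k$ on $G\tau$ with $\|g\mu_k-\mu_k\|\to0$ for every $g$. Define $\varphi_k(g)\in\ell^1(\Z)$ by
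\[ \varphi_k(g)(n)=\mu_k(E(g,n))-\mu_k(E(1,n)). \]
The value of $\varphi_k(gh)-\varphi_k(g)-\varphi_k(h)$ at $n$ is the integral of $1_{E(h,n)}-1_{E(1,n)}$ against $g^{-1}\mu_k-\mu_k$. At each point of $\Dep$, this integrand is nonzero for at most $|h|$ values of $n$. So
\[ \|\varphi_k(gh)-\varphi_k(g)-\varphi_k(h)\|_1\le|h|\,\|g^{-1}\mu_k-\mu_k\|\to0. \]
Thus $g\mapsto(\varphi_k(g))_k$ is a homomorphism to the vector space of sequences in $\ell^1(\Z)$ modulo null sequences. It is trivial because $G$ is finitely generated and does not map onto $\Z$. That is, $\|\varphi_k(g)\|_1\to0$ for every $g$.

Let $w_k(n)=\mu_k(\Dep_n)$. By \eqref{eq:depth}, for each $n$ there are $a,b\in T$ such that $E(a,n)\cap E(b,n)=E(1,n+1)$ inside $G\tau$. The union of these two sets lies in $E(1,n-1)$. Therefore
\[ \mu_k(E(1,n+1))+\mu_k(E(1,n-1))\ge\mu_k(E(a,n))+\mu_k(E(b,n)), \]
which says that $w_k(n-1)-w_k(n)\ge\varphi_k(a)(n)+\varphi_k(b)(n)$. The left sides sum to zero over $n$, so
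\[ \sum_n|w_k(n-1)-w_k(n)|\le4\sum_{t\in T}\|\varphi_k(t)\|_1\to0. \]

Now put
\[ e_k(n)=|w_k(n-1)-w_k(n)|+\sum_{t\in T}|t\mu_k-\mu_k|(\Dep_n). \]
We have shown that $\eta_k=\sum_ne_k(n)$ tends to $0$. Choose integers $r_k\to\infty$ with $r_k\eta_k\to0$. Since $\sum_nw_k(n)=1$, there is $n_k$ with $w_k(n_k)>0$ and
\[ \sum_{|n-n_k|\le r_k}e_k(n)\le(2r_k+1)\,\eta_k\,w_k(n_k). \]
Let $\mu_k'$ be the image of $\mu_k/w_k(n_k)$ under subtraction of the constant $n_k$. For fixed $n$ and $t\in T$ we have $\mu_k'(\Dep_n)\to1$ and $|t\mu_k'-\mu_k'|(\Dep_n)\to0$. So a subsequence converges on compact open sets to an invariant measure $\mu$ with $\mu(\Dep_n)=1$. Any three functions in its support agree, on a given finite subset of $G$, with three functions in the support of a single $\mu'_k$. Hence the support is crown-free.
\end{proof}

\subsection{Two Chains}

\begin{lem}\label{lem:width}
In Lemma~\ref{lem:measure}, the support $P$ of $\mu$ contains no three functions that are pairwise incomparable in the pointwise order.
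\end{lem}
\begin{proof}
We intersect all sets with $P$ and write $E=E(1,0)$, so that $gE=E(g,0)$. By invariance of $\mu$, the map $g\mapsto\mu(gE\setminus E)-\mu(E\setminus gE)$ is a homomorphism to $\R$. So it vanishes. Put $\ell(g)=\mu(E\setminus gE)$ and let $r$ be even. If $|g|\le r$ then $g=g_1^{-1}g_2$ with $|g_i|\le r/2$, and \eqref{eq:depth} gives
\[ 2\ell(g)=\mu(g_1E\mathbin{\triangle}g_2E)\le\mu\bigl(E(1,-r/2)\setminus E(1,r/2)\bigr)=r. \]

Since $P$ is crown-free, there are $x,y\in G$ of length at most $r$ with $xE\cap yE=E(1,r)$. Then $\ell(x)+\ell(y)\ge\mu(E\setminus E(1,r))=r$, and so
\begin{equation}\label{eq:half}
\ell(x)=\ell(y)=r/2.
\end{equation}
The sets $xE\setminus E(1,r)$ and $yE\setminus E(1,r)$ are disjoint. Each has measure $r$, by the vanishing of the homomorphism above. They lie in $E(1,-r)\setminus E(1,r)$, which has measure $2r$. An open null subset of $P$ is empty, so
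\begin{equation}\label{eq:cover}
E(1,-r)=xE\cup yE.
\end{equation}

Suppose that $\tau_1,\tau_2,\tau_3\in P$ are pairwise incomparable. They are already so on a finite set $F\subset G$. Choose an integer $M>0$ such that every function in $E(1,M)$ is strictly larger than all three on $F$. Take $r>2M$ so large that all three lie in $E(1,-r)$. By \eqref{eq:cover} we may assume that $\tau_1,\tau_2\in xE$. As $\mu(E\setminus E(1,M))=M<r/2$, equation \eqref{eq:half} provides $\tau\in E(1,M)\setminus xE$. Among $\tau$, $\tau_1$ and $\tau_2$, the first is strictly smallest at $x$, and each of the others is strictly smallest somewhere on $F$. This contradicts that $P$ is crown-free.
\end{proof}

Witte Morris proved that a nontrivial finitely generated amenable left-orderable group maps onto $\Z$ \cite[Theorem~B]{Morris}. Equivalently, a finitely generated amenable group that does not map onto $\Z$ has only trivial order-preserving actions on linearly ordered sets.

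\begin{thm}\label{thm:join}
Let $G$ be a finitely generated amenable group in which no subgroup of index at most $2$ maps onto $\Z$. Then $G$ has the invariant join property.
\end{thm}
\begin{proof}
Otherwise the last three lemmas give a nonempty invariant set $P\subset\Dep$ with no three pairwise incomparable elements. By Dilworth's theorem \cite{Dilworth}, it is a union of two chains. So the graph on $P$ joining incomparable elements is bipartite.

The components of this graph are linearly ordered by the order of $P$. Indeed, if $\sigma<\tau$ lie in different components and $\sigma'$ is incomparable with $\sigma$, then $\sigma'$ is comparable with $\tau$ and cannot exceed it, and the same reasoning applies to neighbours of $\tau$. By the theorem of Witte Morris, $G$ preserves every component. A subgroup $H$ of index at most $2$ then preserves each side of the bipartition of a given component. A side is a chain, so $H$ fixes it pointwise by the same theorem. But a function fixed by $H$ takes at most two values, and so is not a depth function.
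\end{proof}

\section{The Invariant Biclique Property}\label{sec:biclique}

We work in an ultrapower of $X$. Section~\ref{ss:bounded} obtains an invariant biclique from a bounded orbit in the ultrapower. Section~\ref{ss:horo} obtains such an orbit from a horofunction that is bounded above, and Section~\ref{ss:random} finds the horofunction. The invariant join property is used at each of these steps.

Fix a nonprincipal ultrafilter on $\mathbb N$. Let $X^*\supset X$ be the ultrapower of $X$, with distances in the ultrapower $\Z^*$ of $\Z$. An element of $\Z^*$ is \emph{finite} if it lies in $\Z$. An action on $X$ extends to $X^*$. By \L o\'s's theorem, $X$ and $X^*$ satisfy the same first-order statements about vertices, distances and finitely many given automorphisms. In particular, the results of Section~\ref{sec:crowns} hold in $X^*$. By countable saturation, Lemma~\ref{lem:helly} holds there for \emph{countable} families of half-balls.

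\subsection{Bounded Orbits}\label{ss:bounded}

\begin{ex}\label{ex:half}
Join vertices $a_i$ and $b_j$, for $i,j\in\Z$, whenever $i\le j$. The sets $N(b_j)$ are nested, so all induced cycles have length $4$ and the graph is $4$-bridged. It has diameter $3$, yet the shift of indices stabilizes no biclique.
\end{ex}

\begin{lem}\label{lem:descent}
Let a countable group $G$ act on $X$. If some orbit in $X^*$ has finite diameter, then some orbit in $X^*$ has diameter at most $2$.
\end{lem}
\begin{proof}
Let $Gx$ have finite diameter greater than $2$. We distinguish two cases.
\begin{enumerate}
\item[(a)] If $G^+x$ has diameter at least $4$, put $\Gamma=G^+$ and $Q=\{x\}$.
\item[(b)] Otherwise, put $\Gamma=G\setminus G^+$ and $Q=G^+x$.
\end{enumerate}
Let $\delta=\max_{g\in\Gamma}d(x,gx)$. It is even and at least $4$ in case (a), and odd and at least $3$ in case (b). We will find a vertex $x'$ adjacent to all of $Q$ with $d(x',gx')\le\delta-2$ for all $g\in\Gamma$. In case (b) this gives $G^+x'\subset N(x)$, so we do not return to case (a). The lemma then follows by iteration.

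For $j=1,2,3$ in turn, choose $x_j$ in all of the half-balls
\[ B(q,1),\qquad B(gx,\delta-1),\qquad B(gx_i,\delta-2)\qquad(q\in Q,\ g\in\Gamma,\ i<j). \]
We must check that these are compatible. All have the colour opposite to that of $x$. A vertex of $Q$ is within $2$ of the rest of $Q$, within $\delta$ of each $gx$ and within $\delta-1$ of each $gx_i$. Put $\varepsilon=\delta$ in case (a) and $\varepsilon=2$ in case (b). For $h\in G^+$ and $i,k<j$ we have $d(x,hx)\le\varepsilon$ and $d(x_i,hx)\le\varepsilon-1$, and hence $d(x_i,hx_k)\le\varepsilon$. Since $\Gamma^{-1}\Gamma=G^+$, any two centres of the second or third kind are within $\varepsilon\le2\delta-4$ of each other, as required.

As $\Gamma=\Gamma^{-1}$, we have $d(gx_i,x_j)\le\delta-2$ for all $i\ne j$ and $g\in\Gamma$. If each $i$ had a $g_i\in\Gamma$ with $d(g_ix_i,x_i)>\delta-2$, then the $x_i$ and $z_i=g_ix_i$ would form a crown of width $2$. So one of the $x_i$ serves as $x'$.
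\end{proof}

\begin{prop}\label{prop:bounded}
Let a finitely generated group $G$ act on $X$, with an orbit of finite diameter in $X^*$. If $G^+$ has the invariant join property, then $G$ stabilizes a biclique of $X$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:descent}, some orbit $Gx\subset X^*$ has diameter at most $2$. The finite intersections of the sets $N(gx)$ with $g\in G^+$ form a semilattice under reverse inclusion. It has breadth at most two. Otherwise there would be vertices $y_1,y_2,y_3$ and $z_1,z_2,z_3$ with $y_j$ adjacent to $z_i$ exactly when $i\ne j$, contrary to (Q1). So there are $a,b\in G^+$ such that $U=N(ax)\cap N(bx)$ is $G^+$-invariant. It is nonempty. If $G\ne G^+$, fix $h\in G\setminus G^+$ and note that $hx\in U$.

Invariance can be checked on finitely many generators of $G^+$, so these are first-order properties of $x$. Hence some $x\in X$ has them too. For this $x$, every vertex of $U$ is adjacent to every vertex of $G^+x$. If $G=G^+$ then $Gx$ and $U$ are the sides of an invariant biclique. Otherwise $G^+hx\subset U$, and $Gx$ spans an invariant biclique.
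\end{proof}

\subsection{Horofunctions Bounded Above}\label{ss:horo}

Let $G$ act on $X$ and fix $o\in X$. The \emph{horofunction} of $z\in X^*$ is
\[ c_z(g)=d(z,go)-d(z,o)\qquad(g\in G). \]
It takes values in $\Z$ and satisfies
\begin{equation}\label{eq:cocycle}
|c_z(g)|\le d(o,go),\qquad c_z(gh)=c_z(g)+c_{g^{-1}z}(h).
\end{equation}

\begin{prop}\label{prop:horo}
Let $G=G^+$ be a countable group with the invariant join property. If some $c_z$ is bounded above, then $G$ has an orbit of finite diameter in $X^*$.
\end{prop}
\begin{proof}
After replacing $z$ by a translate, $t=d(z,o)$ is the largest of the distances $d(z,go)$. Then $d(z,gz)\le2t$ for all $g$. We define a countable invariant family $\mathcal B$ of half-balls as follows.

If the distances $d(z,gz)$ have a maximum $\delta$, let $\mathcal B$ consist of the $B(gz,\delta/2)$. Otherwise the nonnegative numbers $2t-d(z,gz)$ have no minimum, so none of them is finite. By saturation there is then an infinite $R>0$ with $2R\le2t-d(z,gz)$ for all $g$, and we let $\mathcal B$ consist of the $B(go,R)$ and the $B(gz,t-R)$. In both cases the members of $\mathcal B$ are pairwise compatible and two of them intersect in a slice. So $Z=\bigcap\mathcal B$ is a nonempty invariant subset of a slice.

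The functions $\max_{x\in F}d(\cdot,x)$ on $Z$, with $F\subset Z$ finite and nonempty, form a semilattice. Suppose each of three such functions exceeds the other two at some point $z_i\in Z$. Then the $z_i$ and vertices $x_i$ attaining the respective maxima form a crown, contrary to Proposition~\ref{prop:slice}. So the breadth is at most two.

Let $O$ be an orbit in $Z$. The invariant join property gives $x,y\in O$ with $d(w,p)\le\max\{d(w,x),d(w,y)\}$ for all $w\in Z$ and $p\in O$. Applying this twice shows that $O$ has diameter $d(x,y)$. Let $r$ be whichever of $d(x,y)/2$ and $d(x,y)/2+1$ is even. The half-balls $B(p,r)$ with $p\in O$ are compatible with each other and with the members of $\mathcal B$. So $Z\cap\bigcap_{p\in O}B(p,r)$ is nonempty and invariant. By \eqref{eq:four}, its diameter is at most $2r-d(x,y)+2\le4$.
\end{proof}

\subsection{Random Horofunctions}\label{ss:random}

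In this subsection $G$ is a finitely generated amenable group acting on $X$, and we assume the following condition.
\begin{enumerate}
\item[$(*)$] If $G\ge H\ge H'$ with $[G:H]\le2$ and $[H:H']\le2$, then $H'$ does not map onto $\Z$.
\end{enumerate}
By Theorem~\ref{thm:join}, the group $G^+$ then has the invariant join property.

Average the point mass at $o$ over a left F\o lner sequence. The ultraproduct of the $k$th powers of these measures is a $G$-invariant probability measure $\nu_k$ on $(X^*)^k$, the Loeb measure (see \cite{ES}). Write $\nu=\nu_1$. The measure $\nu_k$ extends the product measure $\nu^k$, and coordinate projections take $\nu_3$ to $\nu_2$. The ultrapower of the orbit $Go$ has full $\nu$-measure.

A family of measurable functions $f_g$ is \emph{tight} on a set $A$ if the measure of $A\cap\{|f_g|>C\}$ tends to $0$ as $C\to\infty$, uniformly in $g$. Sums of tight families are tight. A family that is tight on each of countably many sets is tight on their union.

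Put $[z,z']=d(z,o)+d(z',o)-d(z,z')$, and let $\Omega$ be the set of pairs in $X^*$ for which this is finite. We have
\[ [g^{-1}z,g^{-1}z']-[z,z']=c_z(g)+c_{z'}(g). \]
So $\Omega$ is invariant, and invariance of $\nu_2$ shows that
\begin{equation}\label{eq:tight}
\text{the functions $c_z(g)+c_{z'}(g)$ of $(z,z')$ are tight on $\Omega$.}
\end{equation}

\begin{lem}\label{lem:opp}
Let $x_1,x_2,x_3\in X$ have the same colour. Let $E_1,E_2,E_3\subset X^*$ have positive measure, with $d(z,x_i)>d(z,x_j)$ for all $z\in E_i$ and $j\ne i$. Then $\Omega\cap(E_i\times E_k)$ has positive measure for some $i\ne k$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:wide}, every triple in $E_1\times E_2\times E_3$ has two coordinates forming a pair in $\Omega$. This product has positive $\nu_3$-measure.
\end{proof}

For $m\colon G\to\R$, let $A(m)$ be a set of largest measure on which the functions $c_z(g)-m(g)$ of $z$ are tight. Up to null sets, which we ignore, it contains every set on which they are tight.

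\begin{lem}\label{lem:block}
If $\nu_2(\Omega)>0$ then there is an $m$ for which $\Omega\cap(A(m)\times X^*)$ has positive measure.
\end{lem}
\begin{proof}
Let $W$ be the conditional expectation of $1_\Omega$ on the product $\sigma$-algebra. The functions in \eqref{eq:tight} are measurable for that $\sigma$-algebra. So they are tight for the measure $W\nu^2$, and hence tight on $\Omega'=\{W>0\}$ for $\nu^2$. Approximating $\Omega'$ by rectangles, we find sets $A$ and $A'$ of positive measure such that each $z\in A$ has $(z,z')\in\Omega'$ for at least three quarters of the $z'\in A'$.

Let $-m(g)$ be a median of $c_{z'}(g)$ over $z'\in A'$. If $z\in A$ and $|c_z(g)-m(g)|>C$, then at least a quarter of the $z'\in A'$ satisfy both $(z,z')\in\Omega'$ and $|c_z(g)+c_{z'}(g)|>C$. So $A\subset A(m)$. Finally, $\nu_2(\Omega\cap(A\times A'))=\int_{A\times A'}W>0$.
\end{proof}

The next lemma is where the symmetry group of the square appears.

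\begin{lem}\label{lem:square}
If $A(m)$ has positive measure then $m$ is bounded.
\end{lem}
\begin{proof}
Two sets $A(m')$ and $A(m'')$ are equal if $m'-m''$ is bounded, and are disjoint otherwise. By \eqref{eq:cocycle} we have $kA(m)=A(m_k)$ for $k\in G$, where $m_k(g)=m(k^{-1}g)$. So $A=A(m)$ has finitely many translates, and its stabilizer $H'$ has finite index in $G$.

Choose $C$ such that, for each $g$, we have $|c_z(g)-m(g)|\le C$ on more than two thirds of $A$. Evaluating \eqref{eq:cocycle} at a suitable $z\in A$ gives
\begin{align}
|m(gh)-m(g)|&\le d(o,ho)+2C&&(g,h\in G),\label{eq:lip}\\
|m(gh)-m(g)-m(h)|&\le3C&&(g,h\in H').\notag
\end{align}
A quasimorphism on an amenable group is at bounded distance from a homomorphism \cite[Chapter~2]{Calegari}. So $m|_{H'}$ is at bounded distance from a homomorphism $\chi\colon H'\to\R$. Suppose that $m$ is unbounded. Then $\chi\ne0$, by \eqref{eq:lip}, and so $H'$ maps onto $\Z$.

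Let $L\le G^+$ consist of the elements fixing every translate of $A$. It is normal and of finite index in $G$. By \eqref{eq:lip}, the function $m_k$ is at bounded distance on $L$ from $\chi_k(g)=\chi(k^{-1}gk)$, and $\chi_k=\chi_{k'}$ if and only if $kA=k'A$. Let $V=L^{\mathrm{ab}}\otimes\R$, in which the image of $L$ is a lattice. Give $V$ a $G/L$-invariant inner product and identify it with its dual. The $\chi_k$ then form a $G$-orbit $\Xi$ of nonzero vectors of equal length, and $H'$ is the stabilizer of $\chi$.

We claim that among any three distinct $\xi_1,\xi_2,\xi_3\in\Xi$, two are negatives of each other. Let $A_i$ be the translate of $A$ corresponding to $\xi_i$. Enlarge $C$ so that, for each $g\in L$, we have $|c_z(g)-\xi_i(g)|\le C$ on more than two thirds of $A_i$. We have $\langle\xi_i,\xi_i\rangle>\langle\xi_i,\xi_j\rangle$ for $j\ne i$. So, taking $g_i\in L$ with image near a large multiple of $\xi_i$, we get $\xi_i(g_i)>\xi_i(g_j)+2C$ for $j\ne i$. Lemma~\ref{lem:opp} now applies to the vertices $x_i=g_io$ and to subsets $E_i\subset A_i$. Hence $\Omega\cap(A_i\times A_k)$ has positive measure for some $i\ne k$. By \eqref{eq:tight}, the homomorphism $\xi_i+\xi_k$ is bounded, and so is zero. This proves the claim.

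If $\Xi$ has at most two elements then $[G:H']\le2$. Otherwise the claim and transitivity show that $\Xi$ is closed under negation, and the claim then forces $\Xi=\{\pm\chi,\pm\xi\}$ for some $\xi$. In that case the stabilizer $H$ of $\{\pm\chi\}$ has $[G:H]=[H:H']=2$. Both cases contradict $(*)$.
\end{proof}

\begin{prop}\label{prop:random}
Some horofunction $c_z$ is bounded above on $G^+$.
\end{prop}
\begin{proof}
\emph{Case I: $\nu_2(\Omega)=0$.} Consider the functions $\max_{x\in F}d(\cdot,x)$ on $X^*$, with $F\subset G^+o$ finite and nonempty, up to equality almost everywhere. They form a semilattice on which $G^+$ acts. Suppose each of three of them exceeds the other two on a set $E_i$ of positive measure. After shrinking $E_i$, the $i$th maximum is attained at a single vertex $x_i$ throughout $E_i$. This contradicts Lemma~\ref{lem:opp}, so the breadth is at most two. The invariant join property gives $a,b\in G^+$ such that almost every $z$ satisfies $c_z(g)\le\max\{c_z(a),c_z(b)\}$ for all $g\in G^+$.

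\emph{Case II: $\nu_2(\Omega)>0$.} Take $m$ from Lemma~\ref{lem:block} and put $A=A(m)$. By Lemma~\ref{lem:square}, the $c_z(g)$ are tight on $A$. By \eqref{eq:tight}, the $c_{z'}(g)$ are tight on $\Omega\cap(A\times X^*)$. So there is an integer $C$ with the following property. For any four elements $g_i\in G$ there is a pair $(z,z')$ for which $[z,z']$ and all $c_z(g_i)$ and $c_{z'}(g_i)$ are at most $C$.

For such a pair put $a=d(z,o)-[z,z']/2$ and $b=d(z',o)-[z,z']/2$. Then $B(z,a)\cap B(z',b)$ is a slice. One of $B(g_io,2C)$ and $B(g_io,2C+1)$ is compatible with both half-balls, so each $g_io$ is within $2C+1$ of this slice. Hence \eqref{eq:four} holds for all $x,y,p,q\in Go$, once its final term $2$ is replaced by a constant $C'$. It then also holds for $q$ in the ultrapower of $Go$, and so for almost every $q\in X^*$.

Let $F\subset G$ be finite and choose $g_1,g_2\in F$ such that $x=g_1o$ and $y=g_2o$ realize the diameter of $Fo$. The inequality gives
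\[ \max_{g\in F}c_z(g)\le\max\{c_z(g_1),c_z(g_2)\}+C' \]
for almost every $z$. By tightness there is $M$, independent of $F$, such that the right side is at most $M$ on at least half of $A$. Letting $F$ increase to $G$, we find that $\sup_Gc_z\le M$ on at least half of $A$.
\end{proof}

\subsection{The Classification and Its Consequences}

\begin{thm}\label{thm:main}
For an amenable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has the invariant biclique property.
\item $G$ is finitely generated, and every homomorphism from $G$ to the automorphism group $\Z^2\rtimes D_4$ of the square tiling has finite image.
\item $G$ is finitely generated and satisfies $(*)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) The square tiling is quadric and its bicliques have finite stabilizers, so only finite generation needs proof. We adapt a construction of Serre \cite[I.6.1]{Serre}. If $G$ is not finitely generated, index a generating set of least cardinality by its cardinal. The initial segments generate a chain of proper subgroups $G_\alpha$ with union $G$. Form the bipartite graph joining each element of $G$ to every coset $gG_\alpha$ containing it. This graph is connected. Two cosets that meet are nested, so all induced cycles have length $4$ and the graph is $4$-bridged. An invariant biclique would contain all elements of $G$ and a coset, which is impossible.

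(2) $\Rightarrow$ (3) Let $G\ge H\ge H'$ be as in $(*)$ and let $\chi\colon H'\to\Z$ be onto. We claim that $H$ acts on the simplicial line with unbounded orbits. This is clear if $H=H'$. Otherwise take $t\in H\setminus H'$ and put $\chi'(h)=\chi(tht^{-1})$. The transfer of $\chi$ is a homomorphism $H\to\Z$ extending $\chi+\chi'$, which proves the claim unless $\chi'=-\chi$. In that case $H/\ker\chi$ is infinite dihedral, which also proves it. Inducing this action, $G$ acts with unbounded orbits on a product of at most two lines, contrary to (2).

(3) $\Rightarrow$ (1) Let $G$ act on $X$. By Theorem~\ref{thm:join}, the group $G^+$ has the invariant join property. By Propositions~\ref{prop:random} and~\ref{prop:horo}, it has an orbit of finite diameter in $X^*$. So it stabilizes a biclique of $X$, by Proposition~\ref{prop:bounded}. The orbits of $G$ in $X$ are therefore bounded, and Proposition~\ref{prop:bounded} now applies to $G$.
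\end{proof}

\begin{cor}\label{cor:classes}
A finitely generated amenable group has the invariant biclique property if it is torsion, simple or generated by elements of odd order.
\end{cor}
\begin{proof}
An infinite subgroup of $\Z^2\rtimes D_4$ is neither torsion nor simple, and it has no nontrivial element of odd order.
\end{proof}

\begin{ex}\label{ex:triangle}
The nonamenable group $\langle a,b\mid a^5,b^5,(ab)^5\rangle$ satisfies condition (2), since its generators have odd order. Its Cayley graph cuts the hyperbolic plane into pentagons and decagons, four at each vertex. The dual tiling is a $\CAT(0)$ square complex on which the group has unbounded orbits. So it does not satisfy (1).
\end{ex}

\begin{cor}
For $n\ge3$, the group $G=\SL_n(\Z)$ has the invariant biclique property.
\end{cor}
\begin{proof}
For distinct $i,j,k$, the elementary matrices $e_{ij}$ and $e_{kj}$ and an element of order $3$ in the copy of $\SL_2(\Z)$ on the coordinates $i,k$ generate a subgroup $\Z^2\rtimes\Z/3$. This subgroup is generated by elements of order $3$. By Carter and Keller \cite{CK}, every element of $G$ is a product of a bounded number of powers of the $e_{ij}$. So $G=H_1\cdots H_r$ for finitely many subgroups $H_i$ of this kind. In particular, $G$ preserves colours in any action on $X$. Each $H_i$ has bounded orbits in $X$, by Corollary~\ref{cor:classes}, and hence so does $G$.

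Each $H_i$ has the invariant join property, by Theorem~\ref{thm:join}. Given an element $s$ of a semilattice of breadth at most two on which $G$ acts, take the join of its $H_r$-orbit, then the join of the $H_{r-1}$-orbit of the result, and so on. We end with a finite join of elements of $Gs$ that bounds $Gs$. So $G$ has the invariant join property, and Proposition~\ref{prop:bounded} applies.
\end{proof}

\end{document}
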